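\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\bDiff}{\widetilde{\operatorname{Diff}}}

\begin{document}

\title[Rational visibility in maximal rank]
{Rational visibility of a Lie group on homogeneous spaces of positive Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact connected Lie group and $U$ a closed connected subgroup of maximal rank. We compute the kernel of the map on rational homotopy from $G$ to the monoid of self-homotopy equivalences of $G/U$. For $G$ simple and $U\neq G$, the kernel is zero except for two infinite families and four further pairs. In particular, it is zero for every generalized flag manifold. We also decide exactly when all rational characteristic classes of $G$ extend to the identity component of the homeomorphism group of $G/U$. K\c edra conjectured that they always do for effective actions. In maximal rank this is true for simple $G$, and false for $S^4\times S^4$.
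\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with a question studied by K\c edra and McDuff \cite{K-M} and by Kuribayashi \cite{Ku}: how much of the rational homotopy of a Lie group survives in the automorphisms of one of its homogeneous spaces?

Let $G$ be a compact connected Lie group, $\iota:U\to G$ the inclusion of a closed connected subgroup, and $M=G/U$. The action on $M$ gives maps
$$
G\to \Diff_1(M)\to \Homeo_1(M)\to \aut_1(M)
$$
to the identity components of the spaces of diffeomorphisms, homeomorphisms and self-homotopy equivalences. We denote the composite by $\lambda$. Following \cite{Ku}, we call $G$ {\it rationally visible} in one of these spaces if $\pi_*(G)\otimes\Q$ injects into its rational homotopy. The set $vd(G,M)$ of {\it visible degrees} consists of those $i$ for which $\pi_i(G)\otimes\Q$ is nonzero and $\lambda_*$ is injective on it. Cohomology has rational coefficients throughout.

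Notbohm and Smith \cite{N-S} proved that a simply-connected $G$ is rationally visible in $\aut_1(G/T)$ for a maximal torus $T$, and Kuribayashi \cite[Theorem 1.1]{Ku} extended this to every torus. Visibility of $SU(n)$ is due to Sasao \cite{Sa} for projective space and to K\c edra and McDuff \cite[Proposition 4.8]{K-M} for all its flag manifolds. The paper \cite{Ku} also treats quaternionic flag manifolds and the spaces whose cohomology has one generator. Hertl and Lim \cite{H-L} have recently given a uniform account of the symmetric spaces of rank one.

Our main theorem covers every subgroup of maximal rank, that is, every $M$ as above with $\chi(M)>0$. We may assume that the action is almost effective, meaning that its kernel is finite. Then $G$ is semisimple, and up to a finite covering $(G,U)$ is a product of pairs $(G_i,U_i)$, with $G_i$ simple and $U_i$ a proper subgroup of maximal rank. We call these pairs the {\it factors} and consider them up to local isomorphism.

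\begin{thm}\label{thm:main}
Suppose that $U$ has maximal rank and that $G$ acts almost effectively on $M=G/U$. The kernel of
$$
\lambda_*:\pi_*(G)\otimes\Q\to\pi_*(\aut_1(M))\otimes\Q
$$
is the direct sum of the kernels for the factors. The kernel for a factor is zero unless the factor occurs in Table 1. In that case it has dimension one in each degree of the second column and is zero in all other degrees.

In particular, $G$ is rationally visible in $\aut_1(M)$ if and only if no factor occurs in Table 1, and this holds if and only if $\lambda_*$ is injective in degree three.
\end{thm}

\begin{center}
{\small
\begin{tabular}{|l|l|l|}
\hline
\qquad $(G,U)$ & degrees of $\ker\lambda_*$ & $vd(G,G/U)$\\ \hline
(1) $(SO(2n+1),SO(2n))$, $n\geq2$ & $3,7,\dots,4n-5$ & $\{4n-1\}$\\
(2) $(Sp(n),Sp(n_1)\times\cdots\times Sp(n_r))$ & $3$ & $\{7,11,\dots,4n-1\}$\\
(3) $(F_4,Spin(8))$ & $3,11$ & $\{15,23\}$\\
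(4) $(F_4,Spin(9))$ & $3,11$ & $\{15,23\}$\\
(5) $(G_2,SU(3))$ & $3$ & $\{11\}$\\
(6) $(G_2,SO(4))$ & $3$ & $\{11\}$\\ \hline
\end{tabular}}

\smallskip
Table 1
\end{center}

In row (2), $r\geq 2$ and $n_1+\dots+n_r=n$. The values in rows (1), (2), (5) and (6) are found in \cite{Ku}. Row (4) is due to Hertl and Lim \cite[Theorem A]{H-L}. It differs from entry (19) of \cite[Table 2]{Ku}; see Remark \ref{rem:Cayley}. The main point of Theorem \ref{thm:main} is that there are no other exceptions.

The groups $U$ in Table 1 are semisimple, so none of them is the centralizer of a torus. This leads to the following result.

\begin{cor}\label{cor:flag}
Let $M$ be any coadjoint orbit of $G$ on which the action is almost effective. Then $G$ is rationally visible in $\aut_1(M)$, and $H^*(B\aut_1(M))\to H^*(BG)$ is surjective. Both assertions therefore hold also for $\Homeo_1(M)$, for $\Diff_1(M)$ and for the group of Hamiltonian diffeomorphisms of $M$.
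\end{cor}

For the Hamiltonian group, surjectivity was proved by Reznikov \cite{Re} for $\C P^n$ and in \cite{K-M} for all orbits of $SU(n)$. Gal, K\c edra and Tralle \cite{G-K-T} obtained it for generic orbits of simple groups other than $SO(4k)$. K\c edra \cite[Theorem 1.3]{Ke} proved it for $\Homeo_1(M)$ when the orbit is generic, and in degree four for every orbit.

K\c edra \cite{Ke} also conjectured that $H^*(B\Homeo_1(G/U))\to H^*(BG)$ is surjective whenever the action is effective. Some restriction is needed when $U$ has smaller rank, since the action of $U(n)$ on $S^{2n-1}$ factors through $SO(2n)$. For connected subgroups of maximal rank we give the complete answer. By a {\it long root pair} we mean one of
$$
(SO(2n+1),SO(2n)),\quad (Sp(n),Sp(1)^n),\quad (F_4,Spin(8)),\quad (G_2,SU(3)),
$$
where $n\geq2$. In these pairs the roots of $U$ are exactly the long roots of $G$.

\begin{thm}\label{thm:homeo}
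Under the hypotheses of Theorem \ref{thm:main}, the following are equivalent.
\begin{enumerate}
\item[(i)] $H^*(B\Homeo_1(M))\to H^*(BG)$ is surjective.
\item[(ii)] $G$ is rationally visible in $\Homeo_1(M)$.
\item[(iii)] $G$ is rationally visible in $\Diff_1(M)$.
\item[(iv)] At most one factor of $(G,U)$ is a long root pair.
\end{enumerate}
Thus all four hold if $G$ is simple, and all four fail for $SO(5)\times SO(5)$ acting on $S^4\times S^4$.
\end{thm}

The proofs start from a criterion that needs no assumption on the rank. Let $I$ be the ideal of $H^*(BU)$ generated by $(B\iota)^*H^{>0}(BG)$. For $v\in\pi_{2d-1}(G)\otimes\Q=\pi_{2d}(BG)\otimes\Q$ and $f\in H^*(BG)$, let $v(f)\in\Q$ denote the value of $f$ on $v$.

\begin{thm}\label{thm:criterion}
Let $U$ be any closed connected subgroup of $G$ and let $v\in\pi_{2d-1}(G)\otimes\Q$. Then $\lambda_*(v)=0$ if and only if there is a derivation $\theta$ of $H^*(BU)$ of degree $-2d$ such that
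\begin{equation}\label{eq:witness}
\theta((B\iota)^*f)\equiv v(f)\pmod I\qquad\text{for all } f\in H^*(BG).
\end{equation}
\end{thm}

This is a short application of Sullivan's theory \cite{Su}. It takes the place of the sufficient condition in \cite[Theorem 1.2]{Ku}. If $U$ is a torus, then $\theta=0$ for $d\geq2$, and the torus theorem of \cite{Ku} follows at once. Our main work lies in solving \eqref{eq:witness}, for which we use simple singularities and Coxeter elements.

The same analysis applies to some subgroups of smaller rank. The next result and Theorem \ref{thm:main} together cover all simply-connected symmetric spaces of compact simple groups.

\begin{thm}\label{thm:symmetric}
Let $G$ be simple and $G/U$ a symmetric space with $\operatorname{rank}U<\operatorname{rank}G$. For the pairs in Table 2, $\ker\lambda_*$ has dimension one in each listed degree and is zero in all other degrees. For the remaining pairs it is the image of $\pi_*(U)\otimes\Q$.
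\end{thm}

\begin{center}
{\small
\begin{tabular}{|l|l|}
\hline
\qquad $(G,U)$ & degrees of $\ker\lambda_*$\\ \hline
(7) $(SU(2n),SO(2n))$, $n\geq2$ & $3,7,\dots,4n-5$\\
(8) $(SO(2k+2l+2),SO(2k+1)\times SO(2l+1))$, $k,l\geq1$ & $3$\\
(9) $(E_6,PSp(4))$ & $3,11$\\ \hline
\end{tabular}}

\smallskip
Table 2
\end{center}

For an arbitrary subgroup of smaller rank, Theorem \ref{thm:criterion} reduces the problem to finitely many linear equations, but we do not give a classification. Example \ref{ex:SU3} shows that the answer there depends on numerical properties of the embedding.

The paper is arranged as follows. Section 2 collects the results we quote on homogeneous spaces, reflection groups and singularities. Theorem \ref{thm:criterion} is proved in Section 3. Section 4 establishes two restrictions on the solutions of \eqref{eq:witness}, from which Theorem \ref{thm:main} and Corollary \ref{cor:flag} are deduced in Section 5. Section 6 contains the proof of Theorem \ref{thm:homeo}, and Section 7 deals with subgroups of smaller rank.

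\section{Preliminaries}

Put $R=H^*(BG)$, $A=H^*(BU)$ and $\bar f=(B\iota)^*f$. Both $R$ and $A$ are polynomial algebras on generators of even degree. An element of degree $2d$ is said to have {\it weight} $d$. Write $R=\Q[f_1,\dots,f_n]$, with weights $d_1\leq\dots\leq d_n$. Evaluation identifies $\pi_{2d-1}(G)\otimes\Q$ with the space of linear forms on $R$ that are supported in weight $d$ and vanish on decomposable elements.

We call a derivation $\theta$ as in Theorem \ref{thm:criterion} a {\it witness} for $v$. By the Leibniz rule, it suffices to check \eqref{eq:witness} on $f_1,\dots,f_n$.

The fibration $M\stackrel{j}{\to}BU\to BG$ shows that $M$ is nilpotent and gives the Cartan model
\begin{equation}\label{eq:Cartan}
\mathcal M=(A\otimes\wedge(\tau_1,\dots,\tau_n),\delta),\qquad \delta A=0,\quad \delta\tau_i=\bar f_i;
\end{equation}
see \cite[Section 15]{F-H-T}. Word length in the $\tau_i$ grades $H^*(M)$, and the part of length zero is $j^*A=A/I$. Thus $A/I$ is a direct summand of the $A$-module $H^*(M)$. It is the whole of $H^*(M)$ if $U$ has maximal rank.

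Part (a) of the next theorem is due to Shiga and Tezuka \cite{S-T}. Its equivalence with (b) and (c) is due to Meier \cite{Me}.

\begin{thm}\label{thm:ST}
Suppose that $U$ has maximal rank.
\begin{enumerate}
\item[(a)] For every fibration $M\to E\to B$ with $B$ simply connected, $H^*(E)\to H^*(M)$ is surjective.
\item[(b)] $H^*(M)$ has no nonzero derivation of negative degree.
\item[(c)] $\pi_{2i}(\aut_1(M))\otimes\Q=0$ for all $i\geq 1$.
\end{enumerate}
\end{thm}

We note two consequences in maximal rank. The difference of two witnesses for $v$ preserves $I$, so by (b) it maps $A$ into $I$. In other words, {\it a witness is unique modulo $I$}. By (c), the minimal model of $B\aut_1(M)$ is evenly generated and has zero differential. Hence
\begin{equation}\label{eq:Hurewicz}
\lambda_*(v)=0\iff v\text{ vanishes on the image of }H^*(B\aut_1(M))\to R.
\end{equation}

Next let $W$ be an irreducible Weyl group and $V$ its complexified reflection representation, of dimension $n$. We refer to \cite{Hu} for the following facts. The invariants form a polynomial algebra $\C[V]^W=\C[f_1,\dots,f_n]$, and weight now means polynomial degree. The quotient map $p=(f_1,\dots,f_n):V\to V/W$ is a local isomorphism away from the reflecting hyperplanes. The largest weight $d_n$ is the Coxeter number $h$, and $d_i<h$ for $i<n$. A Coxeter element has an eigenvector $z$ with eigenvalue $e^{2\pi\sqrt{-1}/h}$ that lies on no reflecting hyperplane. Invariance of the $f_i$ then forces
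\begin{equation}\label{eq:z}
f_1(z)=\dots=f_{n-1}(z)=0.
\end{equation}

Finally, let $F_0(\xi)$ be a simple singularity, of type $A_\mu$, $D_\mu$ or $E_\mu$. Choose monomials $\phi_1,\dots,\phi_\mu$ forming a basis of $\C\{\xi\}/(F_0,\partial_\xi F_0)$. For $n\geq\mu$ and $t\in\C^n$, put
$$
F(\xi,t)=F_0(\xi)+t_1\phi_1(\xi)+\dots+t_\mu\phi_\mu(\xi).
$$
Let $\Sigma$ be the analytic germ at the origin defined by the ideal $(F,\partial_\xi F)$. Its projection $\Delta\subset(\C^n,0)$ is the {\it discriminant} of $F$. The variables $t_{\mu+1},\dots,t_n$ only contribute a smooth factor to $\Sigma$ and $\Delta$.

\begin{thm}\label{thm:AB}
{\rm (a) \cite{Lo}} The germ $\Sigma$ is smooth of dimension $n-1$, and $\Sigma\to\Delta$ is the normalization of $\Delta$.

{\rm (b) \cite{Ar,Br,Sl}} Let $W$ be the Weyl group of the same type as $F_0$, and let $n=\mu$. There are holomorphic coordinates $t_1,\dots,t_n$ on $(V/W,0)$ in which the image of the reflecting hyperplanes is $\Delta$.
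\end{thm}

\section{Proof of Theorem \ref{thm:criterion}}

Both conditions are unchanged when $v$ is replaced by a nonzero multiple. We may therefore represent $v$ by a map $S^{2d}\to BG$. Let $E\to S^{2d}$ be the pullback of $BU\to BG$, and let $\sigma$ be the generator of $H^{2d}(S^{2d})$.

Suppose that $\lambda_*(v)=0$. After passing to a further multiple, $E$ is fibre homotopy trivial. A trivialization gives a map $\psi:S^{2d}\times M\to BU$ that covers $v$ and restricts to $j$ on the fibre. Define $\Theta:A\to H^*(M)$ by
\begin{equation}\label{eq:Theta}
\psi^*(x)=1\times j^*x+\sigma\times\Theta(x).
\end{equation}
Since $\sigma^2=0$, the map $\Theta$ is a derivation into the $A$-module $H^*(M)$. Since $\psi$ covers $v$, we have $\Theta(\bar f)=v(f)$. Compose $\Theta$ with the projection $H^*(M)\to A/I$, and lift its values on polynomial generators to $A$. The resulting derivation of $A$ is a witness for $v$.

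Conversely, let $\theta$ be a witness, and write $\theta\bar f_i=v(f_i)+\sum_kg_{ik}\bar f_k$ with homogeneous $g_{ik}\in A$. The model of a pullback fibration \cite[Section 15]{F-H-T} gives the following model for $E$:
$$
\mathcal E=(\Q[\sigma]/(\sigma^2)\otimes A\otimes\wedge(\tau_1,\dots,\tau_n),\delta'),\qquad \delta'\tau_i=\bar f_i-v(f_i)\sigma .
$$
The inclusion of the fibre corresponds to setting $\sigma=0$. Define an algebra map $\rho:\mathcal M\to\mathcal E$ by
$$
\rho(x)=x-\sigma\,\theta x\quad(x\in A),\qquad \rho(\tau_i)=\tau_i-\sigma\sum_kg_{ik}\tau_k .
$$
Then $\delta'\rho(\tau_i)=\bar f_i-\sigma\,\theta\bar f_i=\rho(\delta\tau_i)$. So $\rho$ commutes with the differentials, and it is the identity modulo $\sigma$. By \cite{B-G}, it is realized by a map $E\to M_\Q$ whose restriction to the fibre is a rationalization $e:M\to M_\Q$.

The space $E$ is obtained by attaching $D^{2d}\times M$ to $M$ along the adjoint $S^{2d-1}\times M\to M$ of $\pm\lambda_*(v)$. Hence $\lambda_*(v)$ becomes zero under
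$$
e_*:\aut_1(M)\to\operatorname{Map}(M,M_\Q;e).
$$
Since $M$ is a finite nilpotent complex, $e_*$ is a rationalization \cite[Theorem II.3.11]{H-M-R}. Thus $\lambda_*(v)$ is rationally zero. \qed

\begin{rem}\label{rem:product}
For a product of pairs $(G_i,U_i)$, the kernel of $\lambda_*$ is the direct sum of the kernels for the pairs. Indeed, $A=\bigotimes A_i$, and witnesses for the components $v_i$ add up to a witness for $v$. Conversely, if $\theta$ is a witness for $v$, then $A_i\to A\stackrel{\theta}{\to}A\to A_i$ is a witness for $v_i$.
\end{rem}

\section{Witnesses for a pair of reflection groups}

Let $W$ be an irreducible Weyl group and $W'$ a subgroup generated by reflections. When dealing with such a pair we work over $\C$, and write
$$
R=\C[V]^W\subset A=\C[V]^{W'},\qquad I=(f_1,\dots,f_n)A .
$$
A tangent vector $v$ of $V/W$ at the origin is a linear form on $R$ vanishing on constants and decomposable elements. Let $K_d$ be the space of such $v$, supported in weight $d$, that have a witness. As before, this means a derivation $\theta$ of $A$ lowering weight by $d$, with $\theta f\equiv v(f)$ modulo $I$ for all $f\in R$. Put $K(W,W')=\bigoplus_dK_d$.

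The existence of a witness is a linear condition, so it is unaffected by extension of scalars. For $G$ simple and $U$ of maximal rank, Theorem \ref{thm:criterion} therefore gives
\begin{equation}\label{eq:K}
(\ker\lambda_*)\otimes\C=K(W(G),W(U)),
\end{equation}
where weight $d$ corresponds to degree $2d-1$.

We regard $\theta$ as a vector field on $V/W'$. If $a\in V$ has trivial stabilizer in $W'$, then $V\to V/W'$ is a local isomorphism at $a$. There is then a unique vector $\eta_a\in V$ such that
\begin{equation}\label{eq:lift}
(\theta x)(a)=dx_a(\eta_a)\qquad\text{for all }x\in A.
\end{equation}
We apply this first along a reflecting hyperplane and then at the vector $z$ of \eqref{eq:z}.

\begin{lem}\label{lem:mirror}
Let $L$ be the hyperplane fixed by a reflection $s\in W\setminus W'$. Suppose that, in some holomorphic coordinates $t_1,\dots,t_n$ on $(V/W,0)$, the germ $p(L)$ is the discriminant $\Delta$ of a function $F$ as in Section 2. Then $dt_i(v)=0$ for all $v\in K(W,W')$ and all $i\leq\mu$.
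\end{lem}

\begin{proof}
Let $v$ be homogeneous with witness $\theta$, and let $\mathfrak m=(f_1,\dots,f_n)=(t_1,\dots,t_n)$ be the maximal ideal of $\OO_{V/W,0}$. By the chain rule,
\begin{equation}\label{eq:chain}
\theta t_i=\sum_k\frac{\partial t_i}{\partial f_k}\,\theta f_k\equiv dt_i(v)\pmod{\mathfrak m\OO_{V,0}} .
\end{equation}
The map $p:(L,0)\to\Delta$ is finite and surjective, and $L$ is smooth. By Theorem \ref{thm:AB}(a), it lifts to a finite surjective map $\gamma:(L,0)\to\Sigma$. Both $F$ and $\partial_\xi F$ vanish on $\Sigma$, so the form $\sum_{i\leq\mu}\phi_i\,dt_i$ restricts to zero on $\Sigma$. Consequently
\begin{equation}\label{eq:form}
\sum_{i\leq\mu}(\gamma^*\phi_i)\,d(t_i\circ p)=0\quad\text{as a one-form on }(L,0).
\end{equation}

Let $a\in L$ be near the origin and on no other reflecting hyperplane. Its stabilizer in $W$ is $\{1,s\}$, so its stabilizer in $W'$ is trivial and $\eta_a$ is defined. Since $p\circ s=p$, the vector $\frac12(\eta_a+s\eta_a)\in L$ has the same image under $dp_a$ as $\eta_a$. Evaluating \eqref{eq:form} on this vector gives $\sum_i(\gamma^*\phi_i)(a)\,(\theta t_i)(a)=0$. Such points $a$ are dense in $(L,0)$, so \eqref{eq:chain} yields
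$$
\gamma^*\Bigl(\sum_{i\leq\mu}dt_i(v)\,\phi_i\Bigr)\in\mathfrak m\OO_{L,0}.
$$
The map $\gamma$ is a finite map between smooth germs of equal dimension. Its trace, divided by its degree, is an $\OO_{\Sigma,0}$-linear left inverse of $\gamma^*$. Hence $\sum_idt_i(v)\phi_i$ is zero in
$$
\OO_{\Sigma,0}/\mathfrak m\OO_{\Sigma,0}=\C\{\xi\}/(F_0,\partial_\xi F_0).
$$
The $\phi_i$ form a basis of this space, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:Coxeter}
Let $\theta$ be a witness for a nonzero $v\in K_d$. There is a nonzero vector $u\in V$ such that
$$
(\theta x)(wz)=d(x\circ w)_z(u)\qquad\text{for all }x\in A\text{ and all }w\in W .
$$
\end{lem}

\begin{proof}
Since $dp_z$ is invertible, there is a unique $u$ with $(df_i)_z(u)=v(f_i)$ for all $i$, and $u\neq0$. The element $\theta f_i-v(f_i)$ of $I$ has weight $d_i-d<h$. It therefore lies in $(f_1,\dots,f_{n-1})A$, and by \eqref{eq:z} it vanishes at $wz$. Thus
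$$
(df_i)_{wz}(\eta_{wz})=v(f_i)=(df_i)_{wz}(wu)\qquad\text{for all }i.
$$
It follows that $\eta_{wz}=wu$, and \eqref{eq:lift} gives the formula.
\end{proof}

\begin{rem}
The use of the Jacobian of the basic invariants to control derivations of $H^*(G/U)$ goes back to Shiga and Tezuka \cite{S-T}. The relation between the cokernel of this Jacobian and the normalization of the discriminant, which underlies Lemma \ref{lem:mirror}, is studied by Granger, Mond and Schulze \cite{G-M-S}.
\end{rem}

\section{Proof of Theorem \ref{thm:main}}

If $W$ has type $A$, $D$ or $E$, all its reflections are conjugate. Otherwise $W$ has type $B_n$ with $n\geq2$, $F_4$ or $G_2$, and there are two conjugacy classes of reflections. Each class generates a proper normal subgroup, which we call a {\it class subgroup}. We let $B_n$ act on the coordinates $x_1,\dots,x_n$ by signed permutations, and we put $y_i=x_i^2$.

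\begin{lem}\label{lem:class}
Let $N$ be a class subgroup of $W$. Then $W/N$ is a symmetric group $\mathfrak S_m$, and
$$
\C[V]^N=\C[g_1,\dots,g_{n-m+1}]\otimes\C[a_1,\dots,a_m]/(a_1+\dots+a_m),
$$
where $W$ fixes the $g_k$ and permutes the $a_i$. The reflections outside $N$ act as transpositions. The weights are as follows.
\begin{center}
{\rm
\begin{tabular}{|c|c|c|c|c|}
\hline
$W$ & $N$ & $m$ & weights of the $g_k$ & weight of the $a_i$\\ \hline
$B_n$ & $D_n$ & $2$ & $2,4,\dots,2n-2$ & $n$\\
$B_n$ & $(A_1)^n$ & $n$ & $2$ & $2$\\
$F_4$ & $D_4$ & $3$ & $2,6$ & $4$\\
$G_2$ & $A_2$ & $2$ & $2$ & $3$\\ \hline
\end{tabular}}
\end{center}
Each of the last two rows applies to both class subgroups.
\end{lem}

\begin{proof}
In the first row, take the first $n-1$ elementary symmetric functions of the $y_i$, and $a_1=-a_2=x_1\cdots x_n$. In the second, take $g_1=\sum y_i$ and $a_i=y_i-g_1/n$. In the fourth, let $g_1$ and $a_1=-a_2$ be the quadratic and cubic invariants of $A_2$.

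In the third row, $W/N\cong\mathfrak S_3$ acts faithfully on $\C[V]^N$. Choose $W$-stable spaces of generators in weights $2$, $4$ and $6$, of dimensions $1$, $2$ and $1$. In standard coordinates for $D_4$, the reflections outside $N$ are conjugate to $x_4\mapsto-x_4$, which acts trivially on the generators of weights $2$ and $6$. So these two generators are $W$-invariant, and those of weight $4$ form the faithful two-dimensional representation of $\mathfrak S_3$.
\end{proof}

\begin{prop}\label{prop:K}
Let $W'$ be a proper reflection subgroup of an irreducible Weyl group $W$.
\begin{enumerate}
\item[(a)] If $W'$ contains a class subgroup $N$, then $K(W,W')$ has a basis with one element in the weight of each $g_k$ of Lemma \ref{lem:class}.
\item[(b)] If $(W,W')$ has type $(G_2,A_1\times A_1)$, then $K(W,W')=K_2\cong\C$.
\item[(c)] In all other cases $K(W,W')=0$.
\end{enumerate}
\end{prop}

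\begin{proof}
Since $W'$ is proper, there is a reflection $s\notin W'$. Let $L$ be its hyperplane.

(a) Write $\prod_i(\xi-a_i)=\xi^m+t_1\xi^{m-2}+\dots+t_{m-1}$. The $t_i$ and the $g_k$ are polynomial generators of $R$. The reflection $s$ acts as a transposition, so two of the $a_i$ agree on $L$. Hence $p(L)$ lies in the discriminant of this polynomial, which is a discriminant of type $A_{m-1}$. Both are irreducible hypersurfaces, so they are equal. By Lemma \ref{lem:mirror}, every $v\in K(W,W')$ vanishes on all the $t_i$.

Conversely, the derivation $\partial/\partial g_k$ of $\C[V]^N$ commutes with $W$, so it preserves $A$. It kills the $t_i$, and is thus a witness for the tangent vector dual to $g_k$.

(b) In suitable coordinates $A=\C[y_1,y_2]$, and
$$
f_1=y_1+y_2,\qquad f_2=y_1^3-15y_1^2y_2+15y_1y_2^2-y_2^3 .
$$
The derivation $\theta=\partial/\partial y_1+\partial/\partial y_2$ satisfies $\theta f_1=2$ and $\theta f_2=-12(y_1-y_2)f_1$. Hence $K_2\neq0$. A derivation of $A$ lowering weight by $6$ is zero, so $K_6=0$.

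(c) If $W$ has type $A$, $D$ or $E$, then all reflecting hyperplanes have the same image $p(L)$. Theorem \ref{thm:AB}(b) and Lemma \ref{lem:mirror} give $K(W,W')=0$.

Now let $W$ have type $B_n$, $F_4$ or $G_2$, and suppose that neither (a) nor (b) applies. Assume that some $v\neq0$ in $K_d$ has a witness $\theta$. Note that $d\geq2$. In each of the following cases we obtain a contradiction by showing that the vector $u$ of Lemma \ref{lem:Coxeter} is zero.

\smallskip
{\it Case 1: $W'$ fixes a nonzero linear form $x$.} Then $\theta x=0$ for reasons of weight, so $x(wu)=0$ for all $w\in W$. Since $V$ is irreducible, $u=0$.

This disposes of $G_2$, whose proper reflection subgroups of rank two all fall under (a) or (b). In the other two cases we assume that $W'$ fixes no nonzero linear form.

\smallskip
{\it Case 2: $W$ has type $B_n$.} Join $i$ and $k$ if $W'$ contains the reflection in $x_i=x_k$ or in $x_i=-x_k$. Then $W'$ is a product, over the components of this graph, of groups of type $A$, $B$ or $D$. A component of type $A$, which includes a single vertex with trivial group, would give a fixed linear form. Since $W'\not\supset(A_1)^n$, some component $J$ has type $D$. Since $W'\not\supset D_n$, its size $l$ is less than $n$.

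Put $x_J=\prod_{i\in J}x_i\in A$, and let $\epsilon$ change the sign of one coordinate in $J$. The element $\epsilon$ normalizes $W'$ and fixes $R$. Replacing $\theta$ by the witness $\frac12(\theta+\epsilon\theta\epsilon)$, we may assume that $\theta$ commutes with $\epsilon$. Then $\theta x_J$ is odd in that coordinate. Being $W'$-invariant, it is divisible by every $x_i$ with $i\in J$. Its weight is less than $l$, so $\theta x_J=0$.

No coordinate of $z$ vanishes. Applying Lemma \ref{lem:Coxeter} to all permutations $w$, we get $\sum_{i\in J'}u_i/z_i=0$ for every subset $J'$ of size $l$. As $0<l<n$, this forces $u=0$.

\smallskip
{\it Case 3: $W$ has type $F_4$.} Here $W'$ has rank four. It is not of type $A_4$, since $5$ does not divide $|W|=1152$. Any other irreducible Weyl group of rank four contains a reflection subgroup of type $D_4$. The twelve reflections of such a subgroup are conjugate, so they form a whole class of $W$, which is excluded. Hence $W'$ is reducible, and $A$ contains a nonzero quadratic form $x$ of trace zero.

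The element $\theta x$ is a constant $c$, and $d(x\circ w)_z(u)=c$ for every $w\in W$. The average of the forms $x\circ w$ is $W$-invariant and has trace zero, so it vanishes. Thus $c=0$.

The quadratic forms of trace zero are an irreducible representation of $W$. Indeed, under $B_4$ they split into the diagonal and the off-diagonal forms, which are irreducible of dimensions $3$ and $6$. Neither summand is $W$-stable, because the reflection in $x_1+x_2+x_3+x_4=0$ interchanges $x_1^2-x_2^2$ and $-(x_1-x_2)(x_3+x_4)$.

The forms $x\circ w$ therefore span this representation. So the symmetric matrix $zu^T+uz^T$ is orthogonal to every symmetric matrix of trace zero, and is scalar. Its rank is at most two, so it is zero. Hence $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Remark \ref{rem:product} we may assume that $G$ is simple. We apply \eqref{eq:K} and Proposition \ref{prop:K}. The reflections in $W(U)$ are precisely those in the roots of $U$, and these roots form a closed subsystem. When there are two root lengths, every long root is a sum of two short ones. Since $U\neq G$, the roots of $U$ cannot include all the short roots.

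Thus Proposition \ref{prop:K}(a) applies exactly when there are two root lengths and every long root is a root of $U$. Then $W(U)/N$ is a proper subgroup of $\mathfrak S_m$ generated by transpositions. For $G$ of type $B_n$, $C_n$, $F_4$ and $G_2$, the long roots generate the groups $N$ in the four rows of Lemma \ref{lem:class}, in that order. We obtain row (1) of Table 1 for $B_n$, row (2) for $C_n$, rows (3) and (4) for $F_4$, and row (5) for $G_2$. Proposition \ref{prop:K}(b) gives row (6). In every other case the kernel is zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:flag}]
Each $U_i$ has a centre of positive dimension, so no factor occurs in Table 1, and $\lambda_*$ is injective. By \eqref{eq:Hurewicz}, no nonzero $v$ vanishes on the image of $H^*(B\aut_1(M))$ in $R$. This subalgebra therefore maps onto the indecomposables of $R$, and so equals $R$. The map $\lambda$ factors through each of the other groups mentioned.
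\end{proof}

\begin{rem}\label{rem:Cayley}
For $(F_4,Spin(9))$, Lemma \ref{lem:class} gives $A=R[a]/(a^3+t_1a+t_2)$, where $t_1$ and $t_2$ are indecomposable in $R$ and have cohomological degrees $16$ and $24$. The computation of entry (19) in \cite[Section 8]{Ku} takes the generator of degree $24$ to restrict to a cube. This omits the term $t_1a$, which is what makes degree $15$ visible.
\end{rem}

\section{Proof of Theorem \ref{thm:homeo}}

We return to rational coefficients, with $U$ of maximal rank. Put
$$
\wp_k=\sum_\alpha\alpha^{2k}\in A,
$$
where $\alpha$ runs over the positive roots of $G$ that are not roots of $U$. This is the $k$th Newton polynomial in the Pontrjagin classes of the vertical tangent bundle of $BU\to BG$.

\begin{lem}\label{lem:detect}
Suppose that $v\in\pi_{2d-1}(G)\otimes\Q$ vanishes on the image of $H^*(B\Homeo_1(M))$ in $R$. Then $v$ has a witness, and every witness $\theta$ satisfies $\theta\wp_k\in I$ for all $k\geq 1$.
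\end{lem}

\begin{proof}
By \eqref{eq:Hurewicz}, $\lambda_*(v)=0$. By Theorem \ref{thm:ST}(a), each $b\in H^*(M)$ extends to a class $\tilde b$ on the total space of the universal fibration over $B\aut_1(M)$. The map $BO\to BTop$ is a rational equivalence \cite{K-S}. Hence the vertical tangent microbundle of the universal bundle over $B\Homeo_1(M)$ has rational Pontrjagin classes, and $\wp_k$ is defined on its total space. If $\deg b=\dim M+2d-4k$, integration along the fibre gives a class
$$
\kappa_{k,b}=\int_M\wp_k\,\tilde b\in H^{2d}(B\Homeo_1(M)).
$$

After multiplying $v$ by an integer, extend $S^{2d}\to BG\to B\aut_1(M)$ over a disc. Use a trivialization over this disc to define the map $\psi$ of Section 3. Then $\tilde b$ pulls back to $1\times b$ on $S^{2d}\times M$. By \eqref{eq:Theta}, the value of $\kappa_{k,b}$ on $v$ is $\langle\Theta(\wp_k)\,b,[M]\rangle$. This is zero for every $b$, so $\Theta(\wp_k)=0$ by Poincar\'e duality. Every witness reduces to $\Theta$ modulo $I$, by uniqueness.
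\end{proof}

\begin{lem}\label{lem:Pontrjagin}
Let $(G,U)$ be a pair in Table 1, and let $\theta$ be a witness for a nonzero $v\in\pi_{2d-1}(G)\otimes\Q$.
\begin{enumerate}
\item[(a)] If $(G,U)$ is a long root pair, then every $\wp_k$ lies in $R$, and $\theta\wp_{d/2}$ is a nonzero constant.
\item[(b)] Otherwise $\theta\wp_k\notin I$ for some $k$ with $2k>d$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $d$ is even. Write $q_k=\sum_ix_i^k$. The positive short roots of $F_4$ are the $x_i$ and $\frac12(x_1\pm x_2\pm x_3\pm x_4)$. Let $P_k$ be the sum of their $2k$th powers, which is $W(F_4)$-invariant. Expanding gives
\begin{equation}\label{eq:P3}
P_3=3q_6-\tfrac{15}4q_2q_4+\tfrac{15}8q_2^3 .
\end{equation}
So $P_3$ is indecomposable in $\Q[q_2,q_4,q_6,q_8]$, and hence in $H^*(BF_4)$.

(a) The sum defining $\wp_k$ runs over all positive short roots, so $\wp_k\in R$. The weight $d$ occurs only once among the $d_i$, so it suffices to show that $\wp_{d/2}$ is indecomposable in $R$. For $d=2$ this holds because $\wp_1\neq0$. For $SO(2n+1)$ we have $\wp_k=q_{2k}$, which is indecomposable for $k\leq n$. For $F_4$ and $d=6$ we have $\wp_3=P_3$.

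(b) Congruences below are modulo $I$. We may rescale $v$ and use any witness for it.

In row (2), take $\theta=\sum\partial/\partial y_i$. Let $Y_1,\dots,Y_r$ be the sums of the $y_i$ over the blocks of sizes $n_1,\dots,n_r$. The roots $\alpha$ are the $x_i\pm x_j$, where $i<j$ lie in different blocks. Summing over these pairs, we find
$$
\theta\wp_2=16\sum(y_i+y_j),\qquad \theta\wp_3=\sum\bigl(36(y_i^2+y_j^2)+120\,y_iy_j\bigr).
$$
Thus $\theta\wp_2\equiv-16\sum_ln_lY_l$, which is not in $I$ unless the $n_l$ are all equal. If they are equal, then they are at least $2$, because the pair is not a long root pair. In that case $\theta\wp_3\equiv-60\sum_lY_l^2$. In this weight, $I$ is spanned by $\sum_iy_i^2$ and multiples of $\sum_lY_l$. The first of these is indecomposable in $A$, and $\sum_l Y_l$ does not divide $\sum_lY_l^2$. Hence $\theta\wp_3\notin I$.

In row (4), $A=\Q[q_2,q_4,q_6,q_8]$ and $\wp_k=P_k-q_{2k}$. We have $q_2\in I$ and $q_4\notin I$. For $2k>d$ we also have $\theta P_k\equiv0$, and so $\theta\wp_k\equiv-\theta q_{2k}$. If $d=2$, normalize by $\theta q_2=1$. Then \eqref{eq:P3} gives $\theta q_6\equiv\frac54q_4$, so $\theta\wp_3\notin I$. If $d=6$, then $\theta q_2=\theta q_4=0$, and by \eqref{eq:P3} we may normalize by $\theta q_6=1$. Newton's identities show that $q_{10}-\frac56q_4q_6$ is divisible by $q_2$. So $\theta q_{10}\equiv\frac56q_4$, and $\theta\wp_5\notin I$.

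In row (6), use the coordinates and the witness from the proof of Proposition \ref{prop:K}(b). Up to a common scalar, the positive roots of $U$ are $\sqrt3\,x_1$ and $x_2$. The sum of the fourth powers of all positive roots lies in $R$. Hence $\theta\wp_2\equiv-\theta(9y_1^2+y_2^2)=-18y_1-2y_2$, which is not a multiple of $y_1+y_2$.
\end{proof}

For the failure of (iii) we need the following lemma. Its proof combines surgery with Morlet's lemma of disjunction, in the way that Krannich, Kupers and Randal-Williams \cite{K-K-R} do for $\mathbb HP^2$.

\begin{lem}\label{lem:surgery}
Let $X$ be a closed $3$-connected smooth manifold of even dimension $m\geq8$. Let $E\to S^4$ be a smooth bundle with fibre $X$ that is fibre homotopy trivial. If the rational Pontrjagin classes of $E$ vanish, then the class of the bundle in $\pi_4(B\Diff(X))$ has finite order.
\end{lem}

\begin{proof}
Let $\bDiff$ denote the group of block diffeomorphisms. We use three known results.
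\begin{enumerate}
\item[(A)] The group $\pi_4(\aut(X)/\bDiff(X))$ is the structure group of $X\times D^4$ relative to the boundary. It lies in the surgery exact sequence of groups
$$
L_{m+5}(\mathbb Z)\to\pi_4(\aut(X)/\bDiff(X))\to[S^4\wedge X_+,\mathrm{G/O}];
$$
see \cite[Chapter 10]{Wa} and \cite[Section 3]{B-M}.
\item[(B)] Since $X$ is $3$-connected and $m\geq8$, extension by the identity gives a $4$-connected map
$$
\bDiff_\partial(D^m)/\Diff_\partial(D^m)\to\bDiff(X)/\Diff(X);
$$
see \cite[Corollary 3.2, p.~29]{B-L-R}.
\item[(C)] For even $m\geq6$, we have $\pi_i(B\Diff_\partial(D^m))\otimes\Q=0$ for $i<m-1$; see \cite[Theorem A]{K-R}.
\end{enumerate}

A fibre homotopy trivialization $E\to S^4\times X$ lifts the class of the underlying block bundle to $\pi_4(\aut(X)/\bDiff(X))$. Since $\mathrm{G/O}\to BSO$ is a rational equivalence, the normal invariant of this lift is rationally determined by comparing the Pontrjagin classes of $E$ and of $S^4\times X$. Those of $E$ vanish by hypothesis, and those of $X$ vanish by restriction to a fibre. So the normal invariant has finite order. As $m+5$ is odd, $L_{m+5}(\mathbb Z)=0$. By (A), the bundle has finite order in $\pi_4(B\bDiff(X))$.

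The groups $\pi_i(B\bDiff_\partial(D^m))$ are the groups of homotopy $(m+i)$-spheres, which are finite \cite{Ke-Mi}. Hence (C) and (B) give $\pi_4(\bDiff(X)/\Diff(X))\otimes\Q=0$. It follows that $\pi_4(B\Diff(X))\to\pi_4(B\bDiff(X))$ is rationally injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:homeo}]
Every nonzero element of $\pi_*(BG)\otimes\Q$ is detected by a cohomology class, so (i) implies (ii). Clearly (ii) implies (iii).

Assume (iv). Let $v=(v_i)\in\pi_{2d-1}(G)\otimes\Q$ vanish on the image of $H^*(B\Homeo_1(M))$. As in the proof of Corollary \ref{cor:flag}, it suffices for (i) to show that $v=0$. By Lemma \ref{lem:detect} and Remark \ref{rem:product}, each $v_i$ has a witness $\theta_i$, which we take to be zero if $v_i=0$. Let $\wp_k^{(i)}$ be the class $\wp_k$ of the $i$th factor. Lemma \ref{lem:detect} gives
$$
\sum_i\theta_i\wp_k^{(i)}=0\quad\text{in }H^*(M)=\bigotimes_iH^*(G_i/U_i).
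$$
For $2k>d$, the summands have positive degree and lie in different tensor factors, so each of them is zero. By Theorem \ref{thm:main} and Lemma \ref{lem:Pontrjagin}(b), $v_i=0$ unless $(G_i,U_i)$ is a long root pair. So at most one $v_i$ is nonzero. If there were one, the equation for $k=d/2$ would contradict Lemma \ref{lem:Pontrjagin}(a). Thus (iv) implies (i).

Finally, suppose that $(G_1,U_1)$ and $(G_2,U_2)$ are long root pairs, and put $X=G_1/U_1\times G_2/U_2$. The spaces $S^{2n}$ for $n\geq2$, $Sp(n)/Sp(1)^n$ and $F_4/Spin(8)$ are $3$-connected. So $X$ is $3$-connected, of even dimension at least $8$. By Lemma \ref{lem:Pontrjagin}(a), its classes $\wp_k$ lie in $H^*(BG_1\times BG_2)$.

The group $\pi_3(G_1\times G_2)$ has rank two, so it contains an element $v$ of infinite order with $v(\wp_1)=0$. By Theorem \ref{thm:main}, we may assume after taking a multiple that the associated bundle $E\to S^4$ with fibre $X$ is fibre homotopy trivial. Its vertical rational Pontrjagin classes are pulled back from $S^4$, and the first one is zero. Since $S^4$ is stably parallelizable, all rational Pontrjagin classes of $E$ vanish. By Lemma \ref{lem:surgery}, $v$ has finite order in $\pi_3(\Diff_1(X))$, and hence in $\pi_3(\Diff_1(M))$. Thus (iii) implies (iv).
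\end{proof}

\section{Visible degrees for subgroups of smaller rank}

Let $U$ be any closed connected subgroup, and let $V$ be the complexified Lie algebra of a maximal torus of $U$. Then $A\otimes\C=\C[V]^{W(U)}$.

\begin{prop}\label{prop:lower}
{\rm (a)} If $(B\iota)^*$ is surjective, then $\ker\lambda_*$ is the image of $\pi_*(U)\otimes\Q$.

{\rm (b)} If the complexified image of $(B\iota)^*$ is $\C[V]^W$ for an irreducible Weyl group $W$ containing $W(U)$, then $(\ker\lambda_*)\otimes\C\cong K(W,W(U))$.
\end{prop}

\begin{proof}
By \eqref{eq:witness}, an element $v$ with a witness vanishes on the kernel of $(B\iota)^*$. It is therefore a linear form on the image of $(B\iota)^*$ that vanishes on decomposable elements. Conversely, every such form defines an element of $\pi_*(G)\otimes\Q$. The ideal $I$ and the condition \eqref{eq:witness} depend only on the image, which proves (b). In case (a), the forms in question are the elements of $\pi_*(U)\otimes\Q$, and $I=A^{>0}$. Each of them has as a witness the corresponding derivation of $A$ with constant coefficients.
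\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symmetric}]
By Cartan's classification, the pairs in question that are not in Table 2 are
$$
(SU(2n+1),SO(2n+1)),\ \ (SU(2n),Sp(n)),\ \ (SO(2n),SO(2n-1)),\ \ (E_6,F_4).
$$
For these, $(B\iota)^*$ is surjective \cite{M-T}, and Proposition \ref{prop:lower}(a) applies.

In rows (7) and (8), the image of $(B\iota)^*$ is generated by the Pontrjagin classes of the defining real representation of $U$. These are the elementary symmetric functions of the $y_i$. So $(W,W(U))$ has type $(B_n,D_n)$ in row (7) and $(B_{k+l},B_k\times B_l)$ in row (8).

In row (9), the groups $PSp(4)$ and $F_4$ are fixed groups of outer involutions of $E_6$, so they have conjugate maximal tori. The image of $(B\iota)^*$ is therefore the ring of invariants of $W(F_4)$. The subgroup $W(U)$ has type $B_4$. It contains a reflection subgroup of type $D_4$, which is a class subgroup.

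In all three rows the result follows from Propositions \ref{prop:lower}(b) and \ref{prop:K}(a).
\end{proof}

\begin{ex}\label{ex:SU3}
Embed $U=SU(3)$ in $G=SU(6+3r)$ by the sum of $\operatorname{Sym}^2\C^3$ and $r$ copies of the dual of $\C^3$. We have $A=\Q[q_2,q_3]$, where $q_k=x_1^k+x_2^k+x_3^k$ and $q_1=0$. The $k$th power sum in $R$ restricts to
$$
\bigl(2^k+(-1)^k(r+1)\bigr)q_k .
$$
If $r\neq7$, then $(B\iota)^*$ is surjective, and $\lambda_*$ is zero in degrees $3$ and $5$.

If $r=7$, the generator of weight $3$ restricts to zero. So degree $5$ is visible, and $q_3\notin I$. The generator of weight $5$ restricts to $24q_5=20q_2q_3$. A witness for a nonzero class of degree $3$ would send this element to a nonzero multiple of $q_3$, contrary to \eqref{eq:witness}. Derivations of $A$ lowering weight by more than $3$ are zero, so all higher degrees are visible as well. Hence $G$ is rationally visible in $\aut_1(G/U)$ if and only if $r=7$.
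\end{ex}

\end{document}
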